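\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ord}{\operatorname{ord}_{\lambda}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\begin{document}
\title{Anticyclotomic Special Values Modulo $\lambda$ at Primes of Arbitrary Degree}
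\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $g$ be a Hilbert newform of parallel weight two over a totally real field $F$, let $K/F$ be a CM extension, and let $\cP\mid p$ be a prime of $F$ of norm $q$ and local degree $d$. For $l\neq p$ we study the $l$-adic valuations of the central values of $g$ twisted by the ring class characters of $K$ of conductor $\cP^n$, in the definite case. We determine the least valuation exactly, with no hypothesis on the residual representation. For $d=1$ it is attained by all but finitely many characters, and we show that this can fail for every local field $F_\cP\neq\Q_p$. For arbitrary $d$ we prove that at least $q^{n(\frac12+\frac1{2d}-\varepsilon)}$ characters attain it, up to an explicit constant which is zero for all but finitely many $l$. The main new tool is an uncertainty principle for functions with values in a finite field.
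\end{abstract}
\maketitle
\setcounter{section}{-1}
\section{Introduction}

Consider an elliptic curve over $\Q$ and its twists by the ring class characters of $p$-power conductor of an imaginary quadratic field. Mazur predicted that, when the sign in the functional equation is $+1$, almost all of these twists have a non-zero central value. Vatsal \cite{V1} proved this under mild hypotheses by means of Ratner's theorems, and in \cite{V2} he examined the valuations of the central values at a prime $\lambda$. The first work was carried over to totally real fields by Cornut and Vatsal \cite{CV1,CV2}, and the second by Hamieh \cite{Ham}.

Let us describe the setting; details are in Sections 1 and 2. Let $\pi$ be the automorphic representation of a Hilbert newform $g$ over $F$ of parallel weight two, trivial character, level $\cN$ and Hecke eigenvalues $a_v$. Let $K/F$ be a CM extension with quadratic character $\eta$. Fix a prime $\cP\mid p$ of $F$ of norm $q$, and put $d=[F_\cP:\Q_p]$. As in \cite{Ham}, the prime to $\cP$ part of $\cN$ is assumed prime to the discriminant of $K/F$, and the generic sign is assumed to be $+1$. Let $G(n)$ be the ring class group of conductor $\cP^n$ modulo the classes coming from $F$; its order is $\asymp q^n$. Let $G_0$ be the torsion subgroup of $\varprojlim G(n)$, let $G_1\subset G_0$ be generated by the ramified primes other than $\cP$, and put $Z(n,m)=\ker(G(n)\to G(n-m))$. For a character $\chi$ of conductor $\cP^n$, the value $L(\pi,\chi,\frac12)$ is governed by the Gross--Zagier sum
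$$\ra(\chi)=\sum_{\sigma\in G(n)}\chi(\sigma)\theta(\sigma x_n),$$
where $x_n$ is a CM point and $\theta$ is the $\lambda$-primitive form attached to $g$ on a definite quaternion algebra. Throughout, $\lambda$ lies above a prime $l\ne p$.

Let $\nu$ be the largest integer such that $\theta$ factors through the reduced norm modulo $\lambda^\nu$. Let $\mu$ be the constant of \cite[Definition 6.4]{Ham}: $\mu-1$ is the depth of the congruence $a_v\equiv 1+\mathrm{N}v$, for $v$ in a suitable principal ray class. One has $\nu\le\mu-1$ by \cite[Lemma 6.2]{Ham}.

\begin{theorem}[{\cite[Sections 6 and 7]{Ham}}]\label{old}
Suppose that $p$ is odd, $q=p$, $\pi\not\simeq\pi\otimes\eta$, and $a_v$ is a $\lambda$-adic unit for some $v\nmid\cN$ inert in $K$. If $n\gg0$ and $\chi$ has conductor $\cP^n$ and faithful wild part, then
$$\nu\le\ord\ra(\chi)\le\mu-1.$$
\end{theorem}

The exact valuation is left open there, and it is asked whether $\nu+1=\mu$. Note also that the wild part of $\chi$ is a character of $G(n)/G_0$, which is cyclic for large $n$ only if $d=1$. Later results on these valuations are likewise confined to $d=1$. Chida and Hsieh \cite{CH} for $F=\Q$, and Hung \cite[Theorem C]{Hu} in general, prove that almost all the values are units, also in higher weight, under hypotheses that include residual irreducibility. Forms with complex multiplication by $K$ are treated in \cite{BHKO,BHTY}.

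When $d>1$, the method of Cornut and Vatsal produces one character of each large conductor together with its Galois conjugates, which makes about $q^{n/d}$ characters out of $q^n$. For Hecke $L$-values, Hida's method gives a Zariski dense set of characters; see \cite[\S1.1]{BHTY}. We know of no earlier lower bound modulo $\lambda$ with an exponent larger than $1/d$.

We now state our results, in which all the additional hypotheses of Theorem \ref{old} are dropped. In Section 3 we define constants $\nu^+,\nu^-\in\Z_{\ge0}\cup\{\infty\}$ with minimum $\nu$, and we assign one of them, denoted $\nu(\chi)$, to each $\chi$ by a local rule at $\cP$. They are finite unless $\pi\simeq\pi\otimes\eta$. \emph{We have $\nu(\chi)=\nu$ for all $\chi$ if some prime other than $\cP$ ramifies in $K$, or if the hypothesis on $a_v$ in Theorem \ref{old} holds.} Fix $m_0\geq1$ such that $\eta$ is trivial on $1+\cP^{m_0}\subset F_\cP^*$. The first theorem identifies the least valuation.

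\begin{theorem}\label{exact}
Let $m\ge m_0$. For all $n\gg0$ and every character $\chi$ of conductor $\cP^n$:
\begin{enumerate}
\item $\ord\ra(\chi)\ge\nu(\chi)$;
\item $\ord\ra(\chi')=\nu(\chi)$ for some character $\chi'$ of $G(n)$ which agrees with $\chi$ on $G_0Z(n,m)$;
\item if $d=1$, then $\ord\ra(\chi)=\nu(\chi)$.
\end{enumerate}
\end{theorem}

Thus it is the lower bound in Theorem \ref{old} that is sharp. The upper bound is not, since $\nu+1=\mu$ is false in general (Example \ref{fourteen}). One would like to have (3) for every $d$, but its hypothesis is best possible.

\begin{theorem}\label{counter}
Let $\mathcal F\neq\Q_p$ be any finite extension of $\Q_p$. There exist $(F,K,\cP,g)$ as above, with $F_\cP\simeq\mathcal F$ and $\pi\not\simeq\pi\otimes\eta$, such that $\ra(\chi)=0$ for infinitely many $\chi$.
\end{theorem}

Our main result is that the least valuation is nevertheless attained very often.

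\begin{theorem}\label{main}
Let $d$ be arbitrary, $m\ge m_0$ and $\varepsilon>0$. For all $n\gg0$ and every $\chi$ of conductor $\cP^n$, there are at least
$$q^{\,n\left(\frac12+\frac1{2d}-\varepsilon\right)}$$
characters $\chi'$ of conductor $\cP^n$ which agree with $\chi$ on $G_1Z(n,m)$ and satisfy
$$\nu(\chi)\le\ord\ra(\chi')\le\nu(\chi)+\ord[G_0:G_1].$$
In particular, their valuation is exactly $\nu(\chi)$ if $l\nmid[G_0:G_1]$.
\end{theorem}

For $d=2$ the exponent rises from $1/2$ to $3/4$, and as $d$ grows it stays above $1/2$ instead of tending to $0$. We do not obtain a positive proportion when $d>1$, and in Theorem \ref{main} we cannot prescribe $\chi'$ on the whole of $G_0$.

The proof of Theorem \ref{exact} refines the arguments of \cite{V2,CV2,Ham}. The constant $\nu$ goes back to \cite{V2}, and the need to separate two halves of the Shimura set appears, for CM forms, in \cite{BHKO,BHTY}. Theorem \ref{main} requires a different idea. The Galois orbit of $x_n$ passes close to a given point many times. As a result, the function $\sigma\mapsto\theta(\sigma x_n)$ contains many exact copies of one function $\Phi$ on a $\cP$-adic disc, each written in a different analytic coordinate. In Section 5 we show that a function with values in a finite field cannot have a sparse Fourier transform in all these coordinates at once. The proof combines the classical uncertainty principle \cite{DS} with ideas from the theory of projections of fractal sets: Frostman's lemma, Kaufman's averaging over directions \cite{Ka}, and the scale by scale analysis of Hochman and Shmerkin \cite{HS}.

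\section{Preliminaries and Notations}

A hat denotes finite adelic points. Let $\oo$ be the ring of integers of $F_\cP$, $\varpi$ a uniformizer and $e$ the ramification index over $\Q_p$, so that $q^e=p^d$. Write $\cN=\cP^\delta\cN'$, and let $\cD$ be the discriminant of $K/F$. Our standing hypotheses are:
\begin{enumerate}
\item $\cN'$ is prime to $\cD$;
\item the set $S$ formed by the archimedean places of $F$ and the primes which are inert in $K$ and divide $\cN'$ to an odd power has even cardinality.
\end{enumerate}
Let $B\supset K$ be the quaternion algebra over $F$ ramified exactly at $S$. Write $O_{K_\cP}=\oo+\oo\alpha$, and identify $B_\cP$ with $M_2(F_\cP)$ so that
$$\alpha=\mat{\mathrm{Tr}\,\alpha}{1}{-\mathrm N\alpha}{0}.\qquad\text{Put}\qquad u(b)=\mat1b01,\qquad x_n=\mat{\varpi^n}001 .$$
Let $R\subset B$ be an order of reduced discriminant $\cN$ as in \cite[Section 2]{Ham}. Thus $R_v\supset O_{K_v}$ for $v\ne\cP$, and we take $R_\cP$ to consist of the integral matrices that are upper triangular modulo $\cP^\delta$. Put $H=\hat R^*$ and $X=B^*\backslash\hat B^*/\hat F^*$. The group $\hat B^*$ acts on functions on the compact space $X$ by $(w.\phi)(x)=\phi(xw)$. The Jacquet--Langlands transfer $\pi'$ of $\pi$ is realized in the locally constant functions on $X$, and its $H$-fixed vectors form a line \cite[Section 4]{Ham}.

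Fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_l$. Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_l$ which contains the $a_v$ and the roots of unity of order $|G_0|$. Let $\lambda$ be a uniformizer, with $\ord\lambda=1$. It remains a uniformizer of $\mathcal O[\mu_{p^\infty}]$, since $l\neq p$. Let $\theta$ be a generator of $\pi'^H$ which is $\mathcal O$-valued and non-zero modulo $\lambda$. We also fix a character $\psi:F_\cP\to\mu_{p^\infty}$, trivial on $\oo$ but not on $\cP^{-1}$, and use the same letter for its reduction modulo $\lambda$.

Let $\hat B^1$ be the kernel of the reduced norm. A function on $X$ is \emph{Eisenstein} if it is fixed by $\hat B^1$. By strong approximation, a locally constant function is Eisenstein as soon as it is fixed by $SL_2(F_v)$ for one finite $v\notin S$. We have
$$\nu=\min\{\ord(\theta(xw)-\theta(x)):x\in X,\ w\in\hat B^1\},$$
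which is finite because $\pi'$ is infinite dimensional. Finally, put $X^{\pm}=\{x\in X:\eta(\nrd x)=\pm1\}$.

\section{CM Points and Their Distribution}

Let $U=\prod_{v\ne\cP}O_{K_v}^*$ and $G(\infty)=\hat K^*/K^*\hat F^*U$. Let $U_n$ be the image in $G(\infty)$ of $(\oo+\cP^nO_{K_\cP})^*$. Then $G(n)=G(\infty)/U_n$ and $Z(n,m)=U_{n-m}/U_n$. A character of $G(n)$ \emph{has conductor $\cP^n$} if it is non-trivial on $Z(n,1)$.

The map $O_{K_\cP}^*/\oo^*\to G(\infty)$ has finite kernel and cokernel. Hence $G(\infty)=G_0\times\Gamma$ with $G_0$ finite and $\Gamma\simeq\Z_p^d$, and $U_n\subset\Gamma$ for $n\gg0$. It also follows that, for fixed $m$ and $n\gg0$, the map
$$\cP^{-m}/\oo\longrightarrow Z(n,m),\qquad b\longmapsto t_n(b)=1+b\varpi^n\alpha,$$
is an isomorphism. We have
\begin{equation}\label{J}
J_n:=x_n^{-1}\varpi^n\alpha\,x_n=\mat{\varpi^n\mathrm{Tr}\,\alpha}{1}{-\varpi^{2n}\mathrm N\alpha}{0}\equiv\mat0100\pmod{\cP^n}.
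\end{equation}
Therefore, for $n\gg0$, the value $\theta(\sigma x_n)$ depends only on the image of $\sigma\in\hat K^*$ in $G(n)$, so that $\ra(\chi)$ is well defined. For the same reason, if $m$ is fixed and $n\gg0$, then
\begin{equation}\label{unip}
\theta(x\,t_n(b)\,x_n)=\theta(x\,x_n\,u(b))\qquad(x\in X,\ b\in\cP^{-m}).
\end{equation}

Let $\cD'$ be the set of primes $v\neq\cP$ which ramify in $K$. Let $\tau_v$ be a uniformizer of $K_v$ for $v\in\cD'$, and let $G_1\subset G(\infty)$ be generated by the $\tau_v$. Denote by $\hat K^{*\cP}$ the group of finite ideles with trivial component at $\cP$. Since $K^*\cap F_\cP^*=F^*$, the image of $\hat K^{*\cP}$ in $G(\infty)$ is $\bigoplus_{v\ne\cP}K_v^*/F_v^*O_{K_v}^*$. Its torsion subgroup is $G_1$, and the $\tau_v$ form an $\mathbb F_2$-basis of $G_1$. Consequently, representatives of $G_0/G_1$ satisfy the hypothesis of the following theorem.

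\begin{theorem}[{\cite[Corollary 2.10]{CV1}}]\label{cv}
Let $\cR\subset\hat K^*$ be a finite set whose elements are pairwise distinct modulo $K^*F_\cP^*\hat K^{*\cP}$, and let $H'\subset\hat B^*$ be a compact open subgroup. The following holds for all $n\gg0$. If $\sigma\in\hat K^*$ and $(y_\tau)\in(\hat B^*)^{\cR}$ satisfy $\nrd(y_\tau)\in\nrd(B^*\sigma\tau x_n)$ for all $\tau$, then there is $\sigma'\in\hat K^*$ such that $\sigma'\tau x_n\in B^*y_\tau H'$ for all $\tau\in\cR$.
\end{theorem}

Put $X_n=X^{\eta(\varpi)^n}$. By class field theory, $X_n$ is the set of classes of those $y$ for which $\nrd(y)\in\nrd(B^*\sigma x_n)$ for some $\sigma\in\hat K^*$.

\section{Level Raising and the Constants $\nu^{\pm}$}

For $c\in\oo^*$ and $m\ge m_0$ put
$$\theta_{c,m}=\sum_{b\in\cP^{-m}/\oo}\psi(cb)\,u(b).\theta .$$
If $\chi$ has conductor $\cP^n$ with $n\gg0$, then $\chi(t_n(b))=\psi(c_\chi b)$ on $\cP^{-m}$ for a unit $c_\chi$, which is unique modulo $\cP^m$.

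\begin{definition}
We set $\nu^{\pm}=\min_{x\in X^\pm}\ord\theta_{1,m_0}(x)$, and $\nu(\chi)=\nu^{\eta(c_\chi\varpi^n)}$.
\end{definition}

\begin{lemma}\label{indep}
For $m\geq m_0$, $c\in\oo^*$ and $\epsilon=\pm$, the minimum of $\ord\theta_{c,m}$ on $X^\epsilon$ is $\nu^{\epsilon\eta(c)}$.
\end{lemma}
\begin{proof}
The matrix $\mathrm{diag}(c,1)\in H$ sends $\theta_{c,m}$ to $\theta_{1,m}$. So the minimum in question is $\nu_m^{\epsilon\eta(c)}$, where $\nu_m^\pm$ denotes the minimum of $\ord\theta_{1,m}$ on $X^\pm$. As $\theta_{1,m}$ is an integral combination of the functions $u(b).\theta_{1,m_0}$, we have $\nu_m^\pm\ge\nu^\pm$. The sum of the $\theta_{c,m}$ over $c\in(1+\cP^{m_0})/(1+\cP^m)$ is $q^{m-m_0}\theta_{1,m_0}$, which gives the opposite inequality.
\end{proof}

\begin{lemma}\label{nupm}
We have $\min(\nu^+,\nu^-)=\nu$. Both constants are finite if $\pi\not\simeq\pi\otimes\eta$. They are equal if $\cD'\neq\emptyset$, or if $a_v$ is a $\lambda$-adic unit for some $v\nmid\cN$ inert in $K$.
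\end{lemma}
\begin{proof}
Since $u(b)\in\hat B^1$ and $\sum_b\psi(b)=0$, we have $\nu^\pm\ge\nu$. Suppose that both inequalities are strict, and let $\bar\theta$ be $\theta$ modulo $\lambda^{\nu+1}$. Lemma \ref{indep} and the identity
$$\sum_{c\in(\oo/\cP^m)^*}\theta_{c,m}=q^{m-1}\Big(q\theta-\sum_{b\in\cP^{-1}/\oo}u(b).\theta\Big)$$
give $q\bar\theta=\sum_{b\in\cP^{-1}/\oo}u(b).\bar\theta$. If $\delta=0$, then $\bar\theta$ is fixed by $u(\cP^{-1})$ and by the maximal subgroup $SL_2(\oo)$ of $SL_2(F_\cP)$. If $\delta\geq1$, then $\theta$ is an eigenvector of the Hecke operator $\sum_{b\in\oo/\cP}u(b)x_1$ with eigenvalue $a_\cP$, so $q\bar\theta=a_\cP\,x_1^{-1}.\bar\theta$. By iteration, $\bar\theta$ is fixed by $x_i^{-1}u(\oo)x_i=u(\cP^{-i})$ for every $i$. It is also fixed by a non-trivial lower unipotent matrix. In both cases $\bar\theta$ is fixed by $SL_2(F_\cP)$, hence Eisenstein, contrary to the definition of $\nu$.

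If one of $\nu^\pm$ is infinite, then $\theta_{1,m_0}$ is a non-zero vector of $\pi'$ which multiplication by $\eta\circ\nrd$ preserves up to sign. Hence $\pi\simeq\pi\otimes\eta$.

If $v\in\cD'$, then $H_v\simeq GL_2(O_{F_v})$ fixes $\theta_{1,m_0}$ and contains an element exchanging $X^+$ and $X^-$. If $v\nmid\cN\cP$ is inert and $a_v$ is a unit, the relation $\theta_{1,m_0}=a_v^{-1}T_v\theta_{1,m_0}$ expresses the values on each of $X^\pm$ integrally through the values on the other. The case $v=\cP$ reduces to this one by the Chebotarev theorem, applied to $\eta$ and the Galois representation of $g$ modulo $\lambda$.
\end{proof}

Fix $m\ge m_0$, and let $\chi$ have conductor $\cP^n$ with $n\gg0$. Put $W=G_1\times Z(n,m)\subset G(n)$ and
$$\theta_\chi=\prod_{v\in\cD'}(1+\chi(\tau_v)\tau_v).\theta_{c_\chi,m}.$$
By \eqref{unip},
\begin{equation}\label{partial}
\sum_{\tau\in W}\chi(\tau)\theta(\sigma\tau x_n)=\theta_\chi(\sigma x_n)\qquad(\sigma\in\hat K^*).
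\end{equation}
By Lemma \ref{indep}, $\ord\theta_\chi\ge\nu(\chi)$ on $X_n$. If $\nu(\chi)<\infty$, let $\varphi_\chi:X\to\overline{\mathbb F}_l$ be the reduction of $\lambda^{-\nu(\chi)}\theta_\chi$ on $X_n$, extended by zero. It satisfies
\begin{equation}\label{eigen}
u(b).\varphi_\chi=\psi(-c_\chi b)\,\varphi_\chi\qquad(b\in\cP^{-m}).
\end{equation}
For fixed $m$, \emph{only finitely many functions $\varphi_\chi$ occur as $n$ and $\chi$ vary}.

\begin{proposition}\label{nonzero}
The function $\varphi_\chi$ is not Eisenstein. In particular it is not zero.
\end{proposition}
\begin{proof}
A non-zero function satisfying \eqref{eigen} is not Eisenstein, because $\psi$ remains non-trivial on $\cP^{-1}$ modulo $\lambda$. The reduction of $\lambda^{-\nu(\chi)}\theta_{c_\chi,m}$ on $X_n$, extended by zero, is such a function by Lemma \ref{indep}. We apply the operators $1+\chi(\tau_v)\tau_v$ to it one at a time. They preserve \eqref{eigen}, and $\tau_v$ preserves $X_n$. At the step $v$, the current function is fixed by $H_v\cap\hat B^1\simeq SL_2(O_{F_v})$. If the operator killed it, it would also be fixed by the conjugate of this group by $\tau_v$. As $\nrd\tau_v$ is a uniformizer, the two groups generate $SL_2(F_v)$, and the function would be Eisenstein. So it stays non-zero at every step.
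\end{proof}

\section{The $\lambda$-adic Valuation of $\ra(\chi)$}

\begin{proof}[Proof of Theorem \ref{exact}]
If $\chi'$ agrees with $\chi$ on $W$, then \eqref{partial} gives
$$\ra(\chi')=\sum_{\sigma\in G(n)/W}\chi'(\sigma)\theta_\chi(\sigma x_n).$$
This proves (1), and the whole theorem when $\nu(\chi)=\infty$. Assume that $\nu(\chi)<\infty$.

Let $\cR\ni1$ be a set of representatives of $G_0/G_1$ in $\hat K^*$, and put
$$\Theta(\sigma)=\sum_{\tau\in\cR}\chi(\tau)\varphi_\chi(\sigma\tau x_n).$$
The product $\chi\Theta$ is a function on the $p$-group $G(n)/G_0Z(n,m)$. Its Fourier coefficients are the reductions of $\lambda^{-\nu(\chi)}\ra(\chi')$, for $\chi'$ as in (2). Since $l\ne p$, it suffices for (2) to show that $\Theta\neq0$.

Let $H'$ be a compact open subgroup fixing all the functions $\varphi_\chi$. By Proposition \ref{nonzero} there are $y,y'\in\hat B^*$ with the same reduced norm and $\varphi_\chi(y)\ne\varphi_\chi(y')$. Their classes lie in $X_n$, so $\nrd(y)\in\nrd(B^*\sigma x_n)$ for some $\sigma$. For $n\gg0$, Theorem \ref{cv} provides $\sigma_1,\sigma_2$ with
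$$\sigma_1x_n\in B^*yH',\qquad\sigma_2x_n\in B^*y'H',\qquad\sigma_1\tau x_n,\ \sigma_2\tau x_n\in B^*\sigma\tau x_nH'\quad(\tau\ne1).$$
Then $\Theta(\sigma_1)-\Theta(\sigma_2)=\varphi_\chi(y)-\varphi_\chi(y')\ne0$.

Now let $d=1$. The Galois group of $\overline\Q_l$ over $\mathcal O[1/l]$ acts on $\mu_{p^\infty}$ through an open subgroup of $\Z_p^*$. Enlarge $m$ so that this subgroup contains $1+p^m\Z_p$, and take $\chi'$ as in (2). Both $\chi$ and $\chi'$ are faithful on the cyclic group $\Gamma/U_n$, and they agree on its subgroup $Z(n,m)$ of order $p^m$. So $\chi'=\chi^a$ on $\Gamma$ with $a\equiv1\bmod p^m$. On $G_0$ they agree and take values in $\mathcal O$. Hence $\ra(\chi)$ and $\ra(\chi')$ are conjugate over $\mathcal O[1/l]$, and they have the same valuation.
\end{proof}

\section{An Uncertainty Principle Modulo $l$}

This section is purely local. Let $k\subset\overline{\mathbb F}_l$ be a finite field, and let $r\ge1$. Fix an integer $\kappa>r$ such that the image of $\mathrm{Gal}(\overline{\mathbb F}_l/k)$ in $\mathrm{Aut}(\mu_{p^\infty})=\Z_p^*$ contains $1+p^\kappa\Z_p$. Let $\Omega\subset\oo$ be a set of representatives modulo $p^r$, write $\mathbb E_\omega$ for the average over $\omega\in\Omega$, and put $C_r=(r+1)p^d$. Let $\oo\langle s\rangle$ be the ring of power series over $\oo$ whose coefficients tend to $0$.

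A \emph{ball of level $i$} is a coset of $p^i\oo$ in $\oo$. For a locally constant $f:\oo\to k$ and such a ball $I$, put
$$\hat f_I(\xi)=\int_If(s)\psi(\xi s)\,ds,\qquad \Sp(f,I)=\{\xi\in F_\cP/p^{-i}\oo:\hat f_I(\xi)\ne0\},$$
where $ds$ is the $\Z[1/p]$-valued Haar measure of total mass one. The vanishing of $\hat f_I(\xi)$ does depend only on $\xi$ modulo $p^{-i}\oo$. We write $\Sp(f)=\Sp(f,\oo)$.

\begin{proposition}\label{up}
Let $\Phi:\oo\to k$ be invariant under translation by $p^N\oo$ but not by $p^{N-1}\oo$, where $N\geq2\kappa+4$. For each $\omega\in\Omega$ let
$$h_\omega\in s+p^\kappa\omega s^2+p^{2\kappa}\oo\langle s\rangle .$$
Then, with $M'=\lfloor N/2\rfloor-\kappa-2$,
$$\max_{\omega\in\Omega}|\Sp(\Phi\circ h_\omega)|\ \ge\ \big(p^{(d+1)r}C_r^{-2}\big)^{\lfloor M'/r\rfloor}.$$
\end{proposition}

We need two lemmas.

\begin{lemma}\label{fourier}
Let $f:\oo\to k$ be locally constant, $I$ a ball of level $i$, and $i'\ge i$.
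\begin{enumerate}
\item The image of $\Sp(f,I)$ modulo $p^{-i'}\oo$ is the union of the sets $\Sp(f,I')$ over the balls $I'\subset I$ of level $i'$.
\item If a class modulo $p^{-i'}\oo$ lies in exactly $t\ge1$ of these sets, then it has at least $p^{d(i'-i)}/t$ lifts in $\Sp(f,I)$.
\item The set $\Sp(f,I)$ is stable under multiplication by $1+p^\kappa\Z_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose points $s_{I'}\in I'$. For $\zeta\in p^{-i'}\oo$ we have $\hat f_I(\xi+\zeta)=\sum_{I'}\psi(\zeta s_{I'})\hat f_{I'}(\xi)$. Up to non-zero factors, this is the Fourier transform of $I'\mapsto\hat f_{I'}(\xi)$ on a group of order $p^{d(i'-i)}$. This gives (1). The number of non-zero Fourier coefficients of a function on this group is the dimension of the span of its translates. If the support has $t$ points, we can choose successively at least $p^{d(i'-i)}/t$ translates, each non-zero at a point where the earlier ones vanish. This gives (2). Finally, an automorphism of $\overline{\mathbb F}_l/k$ which acts on $\mu_{p^\infty}$ by $a$ sends $\hat f_I(\xi)$ to $\hat f_I(a\xi)$.
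\end{proof}

In $\oo^2$, or in $(\oo/p^r)^2$, a \emph{box of level $i$} is a residue class modulo $p^i$. For $b=(z,y)\in(\oo/p^r)^2$, let $\ell_\omega(b)$ be the line $\{(z',y'):y'+\omega z'=y+\omega z\}$.

\begin{lemma}\label{proj}
Let $A\subset(\oo/p^r)^2$ be non-empty and stable under translation by $(0,1)$. There exist $j\in\{0,\dots,r\}$ and a probability measure $\mm$ on $A$ with the following property. If $t_\omega(b)$ is the number of boxes of level $j$ which meet $A\cap\ell_\omega(b)$, then for every $b\in A$
$$\mathbb E_\omega\,\mm(\ell_\omega(b))\le C_r\,p^{(d-1)j-dr},\qquad\mathbb E_\omega\,t_\omega(b)\le C_r .$$
\end{lemma}
\begin{proof}
We define the content $\Lambda(Q)$ of a box $Q$ by descending induction on its level $i$. A point has content $p^{-dr}$ if it lies in $A$, and $0$ otherwise. For $i<r$ put
$$\Lambda(Q)=\min\Big(p^{-di},\sum_{Q'}\Lambda(Q')\Big),$$
where $Q'\subset Q$ runs over the boxes of level $i+1$. Call $Q$ \emph{full} if $\Lambda(Q)=p^{-di}$. The points of $A$ are full. Let $Q_0$ be a full box of least level, and let $j$ be this level.

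Give $Q_0$ the mass $p^{-dj}$, and divide it repeatedly among sub-boxes in proportion to their contents. This yields a measure on $A\cap Q_0$ which gives each box $Q\subset Q_0$ mass at most $\Lambda(Q)$. Let $\mm'$ be the sum of its translates by $(0,a)$, for the integers $0\le a<p^j$. These translates are carried by $A$ and lie in distinct boxes of level $j$, and a box of level $i<j$ contains at most $p^{j-i}$ of them. Since $p^{j-i}p^{-dj}\le p^{-di}$, we have $\mm'(Q)\le p^{-di}$ for all $i$ and all boxes $Q$ of level $i$. Put $\mm=p^{(d-1)j}\mm'$, which is a probability measure.

Fix $b\in A$. Let $Q$ be a box of level $i'$ not containing $b$, and let $i<i'$ be the level of the smallest box containing both. Write one point of $Q$ as $b+p^i(z,y)$, with $(z,y)\notin p\oo^2$. The line $\ell_\omega(b)$ can meet $Q$ only if $y+\omega z\equiv0\bmod p^{i'-i}$. This is impossible if $p\mid z$, and otherwise it determines $\omega$ modulo $p^{i'-i-1}$. So $\ell_\omega(b)$ meets $Q$ with probability at most $p^{d(i+1)}p^{-di'}$. Taking $i'=r$ and summing over $i$, we get
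$$\mathbb E_\omega\,\mm'(\ell_\omega(b))\le p^{-dr}+\sum_{i<r}p^{-di}p^{d(i+1)}p^{-dr}\le C_r\,p^{-dr},$$
which is the first inequality.

The same bound and descending induction on $i'$ show that $\ell_\omega(b)$ meets $A\cap Q$ with probability at most $p^{d(i+1)}\Lambda(Q)$. No box of level less than $j$ is full. Hence, for $i<j$, the contents of the boxes of level $j$ inside a given box of level $i$ add up to the content of that box, which is less than $p^{-di}$. It follows that $\mathbb E_\omega\,t_\omega(b)\le1+jp^d\le C_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
Put $f_\omega=\Phi\circ h_\omega$, $M=\lceil N/2\rceil$ and $\beta=2p^\kappa$.

\emph{Step 1: the local spectra of all the $f_\omega$ are projections of one set.} By hypothesis, $\Sp(\Phi)$ contains an element $\xi_0\in p^{-N}\oo\setminus p^{1-N}\oo$. For $y\in\oo$ write $\xi(y)=\xi_0(1+\beta y)$. If $Y$ is a ball of level at most $M'$, then $\xi(Y)$ is a union of cosets of $p^{-M}\oo$. Define
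$$E=\{(z,y)\in\oo^2:\ \xi(y)\in\Sp(\Phi,z+p^M\oo)\}.$$
This set is non-empty by Lemma \ref{fourier}(1).

We have $h_\omega(s)-h_\omega(s')\in(s-s')(1+p^\kappa\oo)$, so $h_\omega$ is an isometry of $\oo$ onto itself. Since $\kappa>r$, its derivative is $h_\omega'(s)=1+\beta(\omega s+p^r\rho_\omega(s))$ with $\rho_\omega\in\oo\langle s\rangle$. Writing $s=h_\omega^{-1}(z)$, define
$$P_\omega(z,y)=y+(1+\beta y)(\omega s+p^r\rho_\omega(s)),\qquad\text{so that}\qquad\xi(P_\omega(z,y))=h_\omega'(s)\,\xi(y).$$
For fixed $z$, the map $y\mapsto P_\omega(z,y)$ is affine with unit slope. If $(z,y)\equiv(z',y')\bmod p^i$, then
\begin{equation}\label{linear}
P_\omega(z,y)-P_\omega(z',y')\equiv(y-y')+\omega(z-z')\pmod{p^{i+r}}.
\end{equation}
Thus, if $Q=I\times Y$ is a box of level $i$, then $P_\omega(Q)$ is a ball of level $i$, and $Q$ is the set of points of $I\times\oo$ which $P_\omega$ maps into this ball.

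For $t\in p^M\oo$ we have $h_\omega(s+t)\equiv z+h'_\omega(s)t\bmod p^N$. A linear change of variable then gives $\Sp(f_\omega,s+p^M\oo)=h_\omega'(s)\Sp(\Phi,z+p^M\oo)$. Together with Lemma \ref{fourier}(1), this shows that for all balls $I,Y$ of levels at most $M'$,
\begin{equation}\label{meet}
\Sp(f_\omega,h_\omega^{-1}I)\text{ meets }\xi(Y)\iff P_\omega\big(E\cap(I\times\oo)\big)\text{ meets }Y.
\end{equation}

For a box $Q=I\times Y$ of level at most $M'$, let $S_\omega(Q)$ be the number of classes of $\Sp(f_\omega,h_\omega^{-1}I)$ which lie in $\xi(P_\omega(Q))$. If $Q$ meets $E$, then $S_\omega(Q)\ge1$ for every $\omega$ by \eqref{meet}, and we put $S(Q)=\mathbb E_\omega\log S_\omega(Q)\ge0$.

\emph{Step 2: passing from level $i+r$ to level $i$.} Let $Q=I\times Y$ be a box of level $i\le M'-r$ which meets $E$. After a translation and division by $p^i$, its sub-boxes of level $i+r$ are identified with the points of $(\oo/p^r)^2$. Let $A$ be the set of those which meet $E$. By Lemma \ref{fourier}(3), applied to $1+\beta p^i$, the set $E$ is stable under $(z,y)\mapsto(z,y+p^i+\beta p^iy)$. Hence $A$ is stable under translation by $(0,1)$. Let $j$, $\mm$ and $t_\omega$ be given by Lemma \ref{proj}. By \eqref{linear}, the balls $P_\omega(b)$ and $P_\omega(b')$ coincide if $b'\in\ell_\omega(b)$ and are disjoint otherwise.

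We claim that, for $b\in A$, the number of classes of $\Sp(f_\omega,h_\omega^{-1}I)$ in $\xi(P_\omega(b))$ is at least
\begin{equation}\label{claim}
S_\omega(b)\cdot p^{r-j}\cdot\frac{p^{dj}}{t_\omega(b)}.
\end{equation}
Let $I''$ be the first factor of the box $b$, and let $I'\supset I''$ be the ball of level $i+j$. Each of the $S_\omega(b)$ classes of $\Sp(f_\omega,h_\omega^{-1}I'')$ in $\xi(P_\omega(b))$ has a lift in $\Sp(f_\omega,h_\omega^{-1}I')$, by Lemma \ref{fourier}(1). This lift lies in $p^{-N}\oo\setminus p^{1-N}\oo$, so its multiples by $1+p^{N-i-r}\Z_p$ form $p^{r-j}$ distinct lifts of the same class. As $N-i-r\geq\kappa$, they all belong to $\Sp(f_\omega,h_\omega^{-1}I')$ by Lemma \ref{fourier}(3).

Suppose that one of these $S_\omega(b)p^{r-j}$ classes belongs to $\Sp(f_\omega,h_\omega^{-1}I_1)$, where $I_1\subset I$ has level $i+j$. By \eqref{meet}, $P_\omega$ maps some point of $E\cap(I_1\times\oo)$ into $P_\omega(b)$. This point lies in $Q$, and its sub-box lies in $A\cap\ell_\omega(b)$. So there are at most $t_\omega(b)$ such balls $I_1$, and Lemma \ref{fourier}(2) proves the claim.

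We average \eqref{claim} with respect to $\mm$ on each line of positive mass, and add over the lines. This gives
$$S_\omega(Q)\ \ge\ p^{r+(d-1)j}\sum_{b:\,\mm(b)>0}\mm(b)\,\frac{S_\omega(b)}{\mm(\ell_\omega(b))\,t_\omega(b)}.$$
Take logarithms and average over $\omega$. Concavity of the logarithm, used first in $b$ and then in $\omega$, and Lemma \ref{proj} yield
\begin{align*}
S(Q)&\ge\log p^{r+(d-1)j}+\sum_b\mm(b)\Big(S(b)-\log\mathbb E_\omega\mm(\ell_\omega(b))-\log\mathbb E_\omega t_\omega(b)\Big)\\
&\ge\log\big(p^{(d+1)r}C_r^{-2}\big)+\min_{b\in A}S(b).
\end{align*}

\emph{Step 3.} Starting from $Q=\oo^2$, we apply this inequality $\lfloor M'/r\rfloor$ times. Since $S_\omega(\oo^2)\le|\Sp(f_\omega)|$, the proposition follows.
\end{proof}

\begin{remark}
For large $r$ the bound is about $p^{(d+1)N/2}$, and this cannot be improved. Indeed, let $N=2M$, and let $\Phi(z)=\sum_{a\in(\Z/p^M)^*}\psi(ap^{-N}z)$ on $p^M\oo$ and $\Phi=0$ elsewhere. By Step 1, each $\Sp(\Phi\circ h_\omega)$ has at most $p^Mp^{dM}$ elements. A larger exponent in Theorem \ref{main} would therefore require further information about $\theta$.
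\end{remark}

\section{Counting Characters of Least Valuation}

\begin{proof}[Proof of Theorem \ref{main}]
Every character of $G(n)$ which agrees with $\chi$ on $W$ has conductor $\cP^n$ and the same constant $\nu(\chi)$. So the lower bound is Theorem \ref{exact}(1), and we may assume that $\nu(\chi)<\infty$. Since only finitely many functions $\varphi_\chi$ occur, we may regard $\varphi=\varphi_\chi$ as fixed. Let $k$ be a finite field containing its values, and let $r\geq1$. Choose $\kappa$ as in Section 5, and so large that $1+p^\kappa M_2(\oo)$ fixes $\varphi$. Let $H'$ be a compact open subgroup of the prime to $\cP$ part of $\hat B^*$ which fixes $\varphi$. Choose $j\ge3e\kappa$ such that $U_j\subset\Gamma$ and such that Theorem \ref{cv} holds at conductor $\cP^j$, for $\cR=\{1\}$ and the group $H'\cdot(1+p^{3\kappa}M_2(\oo))$. None of these choices depends on $n$.

Now let $n\gg0$. By Proposition \ref{nonzero} there is $y\in\hat B^*$ with $\varphi(yx_{n-j})\neq0$. Define
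$$\Phi:\oo\to k,\qquad\Phi(z)=\varphi\big(y\,u(p^\kappa z)\,x_{n-j}\big).$$
Then $\Phi(0)\ne0$, and \eqref{eigen} gives $\Phi(z+p^{-\kappa}\varpi^{n-j}b)=\psi(-c_\chi b)\Phi(z)$ for $b\in\cP^{-1}$. So $\Phi$ satisfies the hypothesis of Proposition \ref{up} with $N=\lceil(n-j)/e\rceil-\kappa$.

The class of $y$ lies in $X_j$. By the choice of $j$, there are, for each $\omega\in\Omega$, elements $\sigma_\omega\in\hat K^*$ and $w_\omega\in GL_2(\oo)$ such that
$$\sigma_\omega x_j\in B^*\,y\,w_\omega H',\qquad w_\omega\equiv\mat10{-\omega}1\pmod{p^{3\kappa}}.$$
Consider the homomorphism $t:\oo\to K_\cP^*$ given by $t(s)=\exp(p^\kappa\varpi^js\alpha)$. Its image in $G(\infty)$ lies in $U_j\subset\Gamma$. By \eqref{J}, the matrix
$$V(s)=w_\omega\,x_j^{-1}t(s)x_j=w_\omega\exp(p^\kappa sJ_j)$$
has entries in $\oo\langle s\rangle$, and
$$V(s)\equiv\mat1{p^\kappa s}{-\omega}{1-p^\kappa\omega s}\pmod{p^{3\kappa}\oo\langle s\rangle}.$$
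Hence $h_\omega:=p^{-\kappa}V_{12}/V_{22}$ belongs to $s+p^\kappa\omega s^2+p^{2\kappa}\oo\langle s\rangle$. Moreover $V(s)=u(p^\kappa h_\omega(s))V'(s)$, where $V'(s)$ is integral and lower triangular, with diagonal entries congruent to $1$ modulo $p^\kappa$. For $n-j\ge e\kappa$ the matrix $x_{n-j}^{-1}V'(s)x_{n-j}$ lies in $1+p^\kappa M_2(\oo)$, so it fixes $\varphi$. We obtain the exact identity
\begin{equation}\label{copy}
\varphi(\sigma_\omega t(s)x_n)=\varphi(y\,V(s)\,x_{n-j})=\Phi(h_\omega(s))\qquad(s\in\oo).
\end{equation}

Since $N=n/e+O(1)$ and $q^e=p^d$, Proposition \ref{up} provides an $\omega$ with
$$\log|\Sp(\Phi\circ h_\omega)|\ \ge\ n\Big(\frac12+\frac1{2d}\Big)\log q-\frac{n\log C_r}{er}-O(1),$$
where the implied constant does not depend on $n$. If $r$ was chosen large enough in terms of $\varepsilon$, then $|\Sp(\Phi\circ h_\omega)|\ge q^{n(\frac12+\frac1{2d}-\varepsilon)}$ for $n\gg0$.

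Expand the function $\gamma\mapsto\varphi(\sigma_\omega\gamma x_n)$ in characters of the $p$-group $\Gamma_n=\Gamma/U_n$. By \eqref{copy}, at least $|\Sp(\Phi\circ h_\omega)|$ characters $\chi_1$ of $\Gamma_n$ satisfy
\begin{equation}\label{coeff}
\sum_{\gamma\in\Gamma_n}\chi_1(\gamma)\varphi(\sigma_\omega\gamma x_n)\neq0\quad\text{in }\overline{\mathbb F}_l.
\end{equation}
By \eqref{partial}, this function transforms by $\chi^{-1}$ under $Z(n,m)$, so each such $\chi_1$ agrees with $\chi$ there. Fix one of them. Let $\chi'$ run over the $[G_0:G_1]$ characters of $G(n)=G_0\times\Gamma_n$ which restrict to $\chi$ on $G_1$ and to $\chi_1$ on $\Gamma_n$. Orthogonality and \eqref{partial} give
$$\sum_{\chi'}\chi'(\sigma_\omega)^{-1}\ra(\chi')=[G_0:G_1]\,q^{-m}\sum_{\gamma\in\Gamma_n}\chi_1(\gamma)\theta_\chi(\sigma_\omega\gamma x_n).$$
By \eqref{coeff}, the right side has valuation $\nu(\chi)+\ord[G_0:G_1]$. So at least one $\ra(\chi')$ has valuation at most this number. Distinct $\chi_1$ give distinct $\chi'$, and the theorem follows.
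\end{proof}

\section{Special Values and Two Counterexamples}

Put $\mathcal L(\chi)=\ra(\chi)\ra(\chi^{-1})$. By the explicit form \cite{FMP} of Waldspurger's formula, this is $L(\pi,\chi,\frac12)$ divided by a period and multiplied by an elementary factor. It is the normalized special value whose valuation is bounded by $2(\mu-1)$ in \cite[Section 7]{Ham}.

\begin{corollary}
For $\chi$ of large conductor, $\ord\mathcal L(\chi)=2\ord\ra(\chi)$. Hence $\ord\mathcal L(\chi)=2\nu(\chi)$ for all but finitely many $\chi$ if $d=1$. For arbitrary $d$ and $l\nmid[G_0:G_1]$, this equality holds for at least $q^{n(\frac12+\frac1{2d}-\varepsilon)}$ characters of conductor $\cP^n$ when $n\gg0$.
\end{corollary}
\begin{proof}
Only the first assertion needs proof. Choose $\iota\in B^*$ inducing complex conjugation on $K$, so that $\theta(\sigma x_n)=\theta(\sigma^{-1}\iota x_n)$. For $v\ne\cP$, the orders $R_v$ and $\iota R_v\iota^{-1}$ contain $O_{K_v}$ and have the same discriminant, so they are conjugate under $K_v^*$ \cite[Propositions 3.2 and 3.4]{Gr}. At $\cP$ we have
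$$\iota\in K_\cP^*\,\iota_0,\qquad\iota_0=\mat10{-\mathrm{Tr}\,\alpha}{-1},\qquad x_n^{-1}\iota_0x_n\in H\quad(n\geq\delta).$$
Thus $\iota x_n=\tau x_nw$, where $\tau\in\hat K^*$ and $w$ normalizes $H$. The function $w.\theta$ lies on the line $\pi'^H$ and takes the same values as $\theta$, so it is a unit multiple of $\theta$. Therefore $\ra(\chi)$ is a unit multiple of $\ra(\chi^{-1})$.
\end{proof}

We turn to Theorem \ref{counter}. It rests on the familiar fact that zeros forced by a sign over $\Q$ survive base change, even when the sign does not.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $d=[\mathcal F:\Q_p]\ge2$. Let $A/\Q$ be an elliptic curve whose conductor $q_1q_2\in\{14,15\}$ is prime to $p$. The Galois representation on $A[5]$ is surjective for these curves. Let $K_0$ be an imaginary quadratic field in which $q_1,q_2$ are inert and $p$ splits. By weak approximation and Krasner's lemma there is a totally real field $F$ of degree $d$ such that:
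\begin{itemize}
\item $F\otimes\Q_p\simeq\mathcal F$, and $q_1$ splits completely;
\item there are exactly two primes above $q_2$, both of residue degree one;
\item some prime not dividing $5pq_1q_2$ is totally ramified.
\end{itemize}
The last condition makes $F$ linearly disjoint from $\Q(A[5])$. So $A[5]$ is absolutely irreducible over $F(\mu_5)$, and $A/F$ is modular by \cite[Theorem 3]{FLS}. Let $g$ be its newform, let $\cP$ be the prime above $p$, and put $K=K_0F$. The level $\cN$ is a product of $d+2$ distinct primes, all inert in $K$. Hence $|S|=2d+2$, and the hypotheses of Section 1 hold. The Steinberg components at these primes show that $\pi\not\simeq\pi\otimes\eta$.

Over $\Q$, the sign of $(A,K_0)$ is $-1$. By \cite[Theorem 1.5]{CV2} there are infinitely many ring class characters $\chi^\circ$ of $K_0$ of $p$-power conductor with $L'(A/K_0,\chi^\circ,1)\ne0$. By the Gross--Zagier formula of Zhang \cite{Zh}, they occur in $A(K_0^{\mathrm{ab}})\otimes\mathbb C$. Their restrictions $\chi=\chi^\circ\circ\mathrm N_{K/K_0}$ are trivial on the ideles of $F$ and unramified outside $\cP$. So they form an infinite set of characters of $G(\infty)$, each occurring in $A(K^{\mathrm{ab}})\otimes\mathbb C$.

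Nekov\'a\v r \cite[Theorems A and A$'$]{Ne} proved the following for a modular elliptic curve $A/F$ without complex multiplication and a finite order Hecke character $\chi$ of $K$ trivial on the ideles of $F$: if $L(A/K,\chi,1)\ne0$, then $\chi$ does not occur in $A(K^{\mathrm{ab}})\otimes\mathbb C$. Hence $L(\pi,\chi,\frac12)=0$ for all our $\chi$. As $\ra(\chi)$ is a multiple of a toric period of $x_n.\theta$, it vanishes by Waldspurger's theorem \cite{Wa}.
\end{proof}

We end by answering the question raised at the end of \cite[Section 6]{Ham}.

\begin{example}\label{fourteen}
Let $F=\Q$, $K=\Q(\sqrt{-19})$, $p=5$ and $l=3$, and let $g$ be the newform of level $14$. The prime $2$ is inert in $K$ and $7$ splits, so $B$ is ramified at $2$ and $\infty$, and $R$ is an Eichler order of level $7$. The set $X/H$ is the set of orbits on $\mathbb P^1(\mathbb F_7)$ of the group $A_4$ of Hurwitz units modulo $\pm1$. There are two orbits, both of size $4$. Since $\theta$ is orthogonal to the constants, its values are $1$ and $-1$ up to a unit, and so $\nu=0$.

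On the other hand, $X_0(14)$ has a rational point of order $3$. Hence $a_v\equiv1+v\bmod3$ for all $v\nmid14$, and $\mu\ge2$. All the hypotheses of Theorem \ref{old} hold, because $13$ is inert in $K$ and $a_{13}\not\equiv0\bmod 3$. Thus $\nu+1\ne\mu$. By Theorem \ref{exact}, $\ra(\chi)$ is a $\lambda$-adic unit for all but finitely many $\chi$, although $g$ is congruent to an Eisenstein series.
\end{example}

\begin{thebibliography}{99}
\bibitem{BHKO} A. Burungale, W. He, S. Kobayashi and K. Ota, \emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing}, arXiv:2408.13932.
\bibitem{BHTY} A. Burungale, W. He, Y. Tian and X. Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706.
\bibitem{CH} M. Chida and M.-L. Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. Reine Angew. Math. 741 (2018), 87--131.
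\bibitem{CV1} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005), 263--309.
\bibitem{CV2} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007), 121--186.
\bibitem{DS} D. Donoho and P. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. 49 (1989), 906--931.
\bibitem{FMP} D. File, K. Martin and A. Pitale, \emph{Test vectors and central $L$-values for $\mathrm{GL}(2)$}, Algebra Number Theory 11 (2017), 253--318.
\bibitem{FLS} N. Freitas, B. V. Le Hung and S. Siksek, \emph{Elliptic curves over real quadratic fields are modular}, Invent. Math. 201 (2015), 159--206.
\bibitem{Gr} B. Gross, \emph{Local orders, root numbers, and modular curves}, Amer. J. Math. 110 (1988), 1153--1182.
\bibitem{Ham} A. Hamieh, \emph{Special values of anticyclotomic $L$-functions modulo $\lambda$}, arXiv:1302.3249.
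\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.
\bibitem{Hu} P.-C. Hung, \emph{On the non-vanishing mod $\ell$ of central $L$-values with anticyclotomic twists for Hilbert modular forms}, arXiv:2612.20898.
\bibitem{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.
\bibitem{Ne} J. Nekov\'a\v r, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. 64 (2012), 588--668.
\bibitem{V1} V. Vatsal, \emph{Uniform distribution of Heegner points}, Invent. Math. 148 (2002), 1--46.
\bibitem{V2} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003), 219--261.
\bibitem{Wa} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985), 173--242.
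\bibitem{Zh} S.-W. Zhang, \emph{Gross--Zagier formula for $GL_2$}, Asian J. Math. 5 (2001), 183--290.
\end{thebibliography}
\end{document}
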